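\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\inv}{inv}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\PURIFY}{\mathsf{PURIFY}}

\title{\bf One Gate Suffices for Consensus Halving of Sets of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In consensus halving for a set of items, $n$ agents seek two bundles that each of them finds equally valuable, and at most $n$ items may be cut.
Goldberg, Hollender, Igarashi, Manurangsi, and Suksompong proved that for some unspecified constant $\varepsilon>0$, finding an $\varepsilon$-approximate solution is PPAD-hard even for symmetric-threshold utilities.
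We give a one-page proof that works for every $\varepsilon<1/7$.
It uses a single gate, analyzed with a single inequality, and no error is ever passed from one gate to the next.
The same gate also yields a second, independent proof that starts from Tucker's lemma and invokes no inapproximability theorem.
This second proof establishes PPA-hardness, answering a question of Goldberg et al.
\end{abstract}

\section{Introduction}

How hard is it to split a collection of divisible items into two bundles that $n$ people all regard as equal, if only $n$ items may be cut?
Such a split, called a \emph{consensus halving}, exists whenever the utilities are continuous \citep{SS03}.
\citet{GHIMS22} showed that it can be found efficiently for additive utilities.
Their main result is that a slight departure from additivity destroys this tractability.
If agents may disregard a small fraction of an item, and correspondingly treat a large fraction as the whole item, then the problem is PPAD-hard even with a constant error.

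Their proof passes through arithmetic.
It starts from the approximate generalized circuits of \citet{Rub18}, discards the Boolean gates using a result of \citet{SS19}, and rewrites the remaining gates in terms of three arithmetic operations.
The rewriting takes ten gadgets, each with its own error bound, including a chain of doublings that simulates comparison.
Finally, each of the three operations is implemented by agents.
We show that none of this arithmetic is needed.

\subsection{Overview of Results}

In Section~\ref{sec:ppad}, we prove the theorem of \citet[Theorem~3.1 in the arXiv version]{GHIMS22}, with any $\varepsilon<1/7$ as the constant.
We observe that one agent can compute the negated majority of three signals.
The output is \emph{exact} despite the agent's tolerance, because the thresholds of the agents who read it absorb the error.
The two gates of the standard PPAD-complete problem \textsc{Pure-Circuit} are then immediate.
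The hardness of that problem is the only external result used, and it takes the place of both Rubinstein's theorem and the result of Schuldenzucker and Seuken.

Section~\ref{sec:ppad} is complete by itself.
One may still wonder whether its brevity is owed entirely to \textsc{Pure-Circuit}, which was designed for proving constant inapproximability.
In Section~\ref{sec:ppa}, we therefore use the same gate to reduce from a purely combinatorial form of Tucker's lemma.
This proves the theorem again, now with PPA in place of PPAD.
Goldberg et al.\ noted that the problem belongs to PPA and asked whether it is PPA-complete, so the answer is yes.

\subsection{Related Work}

The closest work is that of \citet{GHIMS22}, from which we keep two ideas.
The first is an agent who values one item heavily and linearly, forcing it to be cut, and who reads other items through thresholds.
The second is to exhaust the cuts so that a special item stays whole and serves as a constant.
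We use none of their lemmas, and we are not aware of another proof of their theorem.
\textsc{Pure-Circuit} is due to \citet{DFHM24}, who also realized its gates by thresholding linear expressions in their reductions to polymatrix and threshold games.

For a resource that forms an interval, PPA-completeness was proved by \citet{FG18,FG19}, and the proof was simplified by \citet{FHSZ23}.
It was extended to every $\varepsilon<1/5$ by \citet{DFHM25}, and recently to every $\varepsilon<1/3$ by \citet{LXY26}.
Section~\ref{sec:ppa} follows the outline of these works: many copies of a Tucker circuit are evaluated at nearby points, each copy has its own reference sign, and antipodality cancels disagreements between the signs.
Sampling nearby points goes back to \citet{DGP09} and \citet{CDT09}, and recursive majority is a classical device.
On an interval, both the points and the reference signs come from the linear order.
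Our contribution in that section is to obtain them without any order, by reading items at geometrically decreasing scales.

\section{Symmetric-Threshold Utilities}
\label{sec:ppad}

We begin with the model.
There are $n$ agents and a set $M$ of $m$ items, and we write $[k]=\{1,\dots,k\}$.
A partition $(M_1,M_2)$ places a fraction $x_j\in[0,1]$ of item $j$ in $M_1$ and the rest in $M_2$; the item is \emph{cut} if $0<x_j<1$.
The partition is an \emph{$\varepsilon$-approximate consensus halving} if $|u_i(M_1)-u_i(M_2)|\le\varepsilon\cdot u_i(M)$ for each agent $i$.

Let $T(s)=\max\{-1,\min\{1,s\}\}$.
A \emph{symmetric-threshold} utility is specified by a value $u_i(j)\ge0$ and a threshold $c_{ij}\in[0,1/2)$ for each item $j$.
It is additive across items, and a fraction $x$ of item $j$ is worth
\[
u_i(j)\cdot\frac{1+T\big((2x-1)/\theta_{ij}\big)}{2},\qquad\text{where }\theta_{ij}:=1-2c_{ij}\in(0,1].
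\]
This quantity is $0$ for $x\le c_{ij}$, equals $u_i(j)$ for $x\ge1-c_{ij}$, and is linear in between.
In particular, these utilities are monotonic.
We call $\theta_{ij}$ the \emph{width}.
With $y_j:=2x_j-1$, item $j$ is uncut exactly when $y_j=\pm1$, and agent $i$ is satisfied exactly when
\begin{equation}
\label{eq:balance}
\Big|\sum_{j\in M}u_i(j)\,T(y_j/\theta_{ij})\Big|\le\varepsilon\sum_{j\in M}u_i(j).
\end{equation}
Exchanging $M_1$ and $M_2$ negates $y$ and preserves \eqref{eq:balance}.

\begin{theorem}
\label{thm:ppad}
For every constant $\varepsilon\in(0,1/7)$, it is PPAD-hard to find an $\varepsilon$-approximate consensus halving with at most $n$ cuts for $n$ agents with symmetric-threshold utilities.
This holds even if $m=n+1$ and each agent values at most four items.
\end{theorem}

Increasing $\varepsilon$ only makes the problem easier, so we may assume that $\varepsilon$ is rational.
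Throughout the paper, let $\eta:=(1-7\varepsilon)/6\in(0,1/6)$.

\paragraph{The gate.}
A \emph{signal} is a quantity $T(y_j/\theta)$, given by an item $j$ and a width $\theta$.
It is \emph{pure} if it equals $\pm1$.
The \emph{standard signal} of item $j$ is $z_j:=T(y_j/\eta)$.
Let $a,b,c$ be signals, where any two that read the same item are identical, and let $g$ be an item that none of them reads.
The \emph{gate} $g\leftarrow(a,b,c)$ is one agent.
She has value $4$ and width $1$ for $g$.
Each of $a,b,c$ adds $1$ to her value for the item that it reads, and determines her width for that item.
All other items are worthless to her.

\begin{lemma}
\label{lem:gate}
In any $\varepsilon$-approximate consensus halving, the output item of a gate $g\leftarrow(a,b,c)$ is cut.
Moreover, if $|a+b+c|\ge1-2\eta$, then $z_g=-\sign(a+b+c)$.
\end{lemma}

\begin{proof}
For this agent, \eqref{eq:balance} reads
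\[
|4y_g+a+b+c|\le7\varepsilon=1-6\eta.
\]
Since $|a+b+c|\le3$, we get $|y_g|<1$.
If $a+b+c\ge1-2\eta$, then $4y_g\le-4\eta$, and so $z_g=-1$.
The other sign is symmetric.
\end{proof}

We reduce from the following problem, which is PPAD-complete \citep[Theorem~2.1]{DFHM24}.

\begin{definition}
An instance of \textsc{Pure-Circuit} is a set $V$ of nodes together with a list of constraints.
Each constraint involves three distinct nodes, and each node is an output of exactly one constraint.
The task is to assign a value in $\{0,1,\bot\}$ to every node so that all constraints hold.
There are two types of constraints.
\begin{itemize}
\item $\NOR$, with inputs $v,v'$ and output $w$: if both inputs are $0$, then $w$ is $1$; if at least one input is $1$, then $w$ is $0$.
\item $\PURIFY$, with input $v$ and outputs $w,w'$: at least one output is in $\{0,1\}$; if $v$ is in $\{0,1\}$, then both outputs equal $v$.
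\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
Create an item for each node, two further items $\top$ and $\top'$, and the gate $\top'\leftarrow(z_\top,z_\top,z_\top)$.
Translate the constraints as follows, using a fresh item $g$ for each $\PURIFY$:
\begin{align*}
\NOR:&\quad w\leftarrow(z_v,z_{v'},z_\top);\\
\PURIFY:&\quad g\leftarrow(z_v,z_v,z_v),\qquad w\leftarrow(z_g,z_g,z_\top),\qquad w'\leftarrow(z_g,z_g,z_{\top'}).
\end{align*}
Every item except $\top$ is the output of exactly one gate, so $m=n+1$.

Consider an $\varepsilon$-approximate consensus halving with at most $n$ cuts.
By Lemma~\ref{lem:gate}, all $n$ output items are cut, so $\top$ is not.
After exchanging the two parts if necessary, we have $z_\top=1$, and therefore $z_{\top'}=-1$.
Assign $1$ to node $v$ if $z_v=1$, assign $0$ if $z_v=-1$, and assign $\bot$ otherwise.
We check the constraints using Lemma~\ref{lem:gate}.
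\begin{itemize}
\item $\NOR$: The sum $z_v+z_{v'}+1$ equals $-1$ if both inputs are $0$, and is at least $1$ if some input is $1$.
Hence $z_w=1$ in the first case and $z_w=-1$ in the second.
\item $\PURIFY$: The input sums for $w$ and $w'$ are $2z_g+1$ and $2z_g-1$.
Thus $z_w=-1$ if $z_g\ge0$, and $z_{w'}=1$ if $z_g\le0$, so some output is pure.
If $z_v$ is pure, then $z_g=-z_v$.
Both sums then have sign $-z_v$ and absolute value at least $1$, which gives $z_w=z_{w'}=z_v$.
\end{itemize}
The assignment therefore solves the instance.
Both the construction and the decoding take polynomial time.
\end{proof}

\section{Connections to Tucker's Lemma}
\label{sec:ppa}

We now give the second proof.
Since $\text{PPAD}\subseteq\text{PPA}$, the following statement also implies the theorem of Goldberg et al.

\begin{theorem}
\label{thm:ppa}
For every constant $\varepsilon\in(0,1/7)$, it is PPA-hard to find an $\varepsilon$-approximate consensus halving with at most $n$ cuts for $n$ agents with symmetric-threshold utilities.
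\end{theorem}

Our starting point is the problem below, which is PPA-complete \citep{DFHM25}.
We have relabeled the usual grid $[8]^d$ by applying $a\mapsto2a-9$ to each coordinate.

\begin{definition}
Let $\Gamma=\{\pm1,\pm3,\pm5,\pm7\}$.
An instance of \textsc{StrongTucker} is a Boolean circuit computing a labeling $\lambda:\Gamma^d\to\{\pm1\}^d$, where $d\ge2$ is part of the input, such that $\lambda(-p)=-\lambda(p)$ whenever some coordinate of $p$ is $\pm7$.
The task is to find $d$ points, not necessarily distinct, that have pairwise $\ell_\infty$-distance at most $2$ and \emph{cover all labels}.
The latter means that for each $i\in[d]$, the coordinate $\lambda_i$ takes both signs on these points.
\end{definition}

It suffices to find polynomially many points with these two properties.
Indeed, two of them must have labels that differ in at least two coordinates, since otherwise at most two distinct labels occur and only one coordinate takes both signs.
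Keep these two points, and add one point for each of the at most $d-2$ coordinates in which their labels agree.

\paragraph{Selectors.}
Write $G(a,b,c)$ for the standard signal of a fresh item $g$ equipped with the gate $g\leftarrow(a,b,c)$, and let
\[
\inv(a):=G(a,a,a),\qquad \maj(a,b,c):=\inv(G(a,b,c)).
\]
By Lemma~\ref{lem:gate}, $\inv$ negates pure signals, and $\maj(a,b,c)=\sign(a+b+c)$ whenever $|a+b+c|\ge1-2\eta$.
In particular, if two inputs of $\maj$ have the same pure value, then so does its output.

Apart from gate outputs, our instance will contain only $d+1$ \emph{free} items $0,1,\dots,d$.
For an integer $k\ge1$, call a free item $j$ \emph{large at scale $k$} if $|y_j|\ge\eta^k$, \emph{small at scale $k$} if $|y_j|\le\eta^{k+1}$, and \emph{ambiguous at scale $k$} otherwise.
Each item is ambiguous at no more than one scale.
For the standard signal $r$ of a gate output, define $\sel_k(j,r):=\maj(a,a,r)$, where $a=T(y_j/\eta^k)$.
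Then
\begin{equation}
\label{eq:sel}
\sel_k(j,r)=
\begin{cases}
\sign(y_j)&\text{if $j$ is large at scale $k$;}\\
r&\text{if $j$ is small at scale $k$ and $r$ is pure.}
\end{cases}
\end{equation}
Indeed, $a=\sign(y_j)$ in the first case, and $|2a|\le2\eta$ in the second.

\begin{proof}[Proof of Theorem~\ref{thm:ppa}]
Identify true with $+1$ and false with $-1$.
Let $\Phi$ be a polynomial-size circuit of $\NOR$ gates that takes bits $b_{j\ell}\in\{\pm1\}$, for $j\in[d]$ and $0\le\ell\le6$, and returns $\lambda(p)$, where $p_j=\sum_\ell b_{j\ell}$.
Let $h=\lceil\log_2(d+2)\rceil$ and $K=3^h$.

\paragraph{Construction.}
For each $t\in[K]$, we build a \emph{copy} that uses the seven scales $t,t+K,\dots,t+6K$.
It consists of:
\begin{enumerate}
\item a reference signal $r^t:=\sel_t\big(0,\sel_t(1,\dots,\sel_t(d,\inv(z_0))\dots)\big)$;
\item the signals $b^t_{j\ell}:=\sel_{t+\ell K}(j,r^t)$ for even $\ell$, and $b^t_{j\ell}:=\sel_{t+\ell K}(j,\inv(r^t))$ for odd $\ell$;
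\item the circuit $\Phi$ on the inputs $b^t_{j\ell}$, with every $\NOR(a,b)$ replaced by $G(a,b,r^t)$.
We call its outputs $o^t_1,\dots,o^t_d$.
\end{enumerate}
For each $i\in[d]$, feed $o^1_i,\dots,o^K_i$ into a complete ternary tree of $\maj$ gates of depth $h$.
Add one more agent, who values only the item at the root and has width $\eta$ for it.
Since $K$ is polynomial in $d$, the instance, including the widths $\eta^k$, can be written down in polynomial time.

Consider an $\varepsilon$-approximate consensus halving with at most $n$ cuts, and assume by symmetry that $y_0\ge0$.
There are $n-d$ gates and all of their outputs are cut, so some free item is uncut.
Call a copy \emph{good} if no free item is ambiguous at any of its scales.
Different copies use different scales, so at most $d+1$ copies are not good.

In a good copy, \eqref{eq:sel} shows that $r^t$ is the sign of the first free item that is large at scale $t$; there is such an item because an uncut item is large at every scale.
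Hence $r^t$ is pure, and by \eqref{eq:sel} so is every $b^t_{j\ell}$.
This defines a point $p^t\in\Gamma^d$ with $p^t_j=\sum_\ell b^t_{j\ell}$.
These points can be computed from $y$ in polynomial time, and we claim that they yield a solution.

\paragraph{The points are close.}
Fix $j\in[d]$, and let $\sigma=\sign(y_j)$, with $\sigma=1$ if $y_j=0$.
Let $c(t)$ be the number of scales of copy $t$ at which $j$ is large.
An item that is large at one scale is large at all later scales, and $1+\ell K\le t+\ell K<1+(\ell+1)K$.
Hence $c(t)\in\{c(1),c(1)+1\}$.
In a good copy, the last $c(t)$ of the signals $b^t_{j0},\dots,b^t_{j6}$ equal $\sigma$, and the preceding ones alternate as $r^t,-r^t,r^t,\dots$.
Therefore
\[
p^t_j=
\begin{cases}
c(t)\,\sigma&\text{if $c(t)$ is odd;}\\
c(t)\,\sigma+r^t&\text{if $c(t)$ is even.}
\end{cases}
\]
If $e$ is the even one of $c(1)$ and $c(1)+1$, then $p^t_j\in\{e\sigma-1,e\sigma+1\}$ for every good $t$.
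So the points have pairwise distance at most $2$.

\paragraph{Good copies compute the labels.}
For pure $a,b,r$, Lemma~\ref{lem:gate} gives $G(a,b,r)=r\cdot\NOR(ra,rb)$.
By induction along $\Phi$, a good copy therefore outputs $o^t=r^t\lambda(r^tp^t)$.
If item $0$ is uncut, then $r^t=1$.
Otherwise some item $j\in[d]$ is uncut, so $p^t_j=\pm7$ and $\lambda(-p^t)=-\lambda(p^t)$.
In both cases, $o^t=\lambda(p^t)$.

\paragraph{The points cover all labels.}
Fix $i\in[d]$ and $\sigma\in\{\pm1\}$.
By \eqref{eq:balance}, the signal at the root of the $i$th tree has absolute value at most $\varepsilon$, so it differs from $\sigma$.
If a node of the tree differs from $\sigma$, then so do at least two of its children.
Thus at least $2^h>d+1$ leaves differ from $\sigma$.
One of these leaves belongs to a good copy $t$, and then $\lambda_i(p^t)=-\sigma$.
\end{proof}

\section{Conclusion}

We showed that the hardness of consensus halving for sets of items rests on one negated majority gate.
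This gate gives a one-page proof of PPAD-hardness for every $\varepsilon<1/7$.
Together with the membership in PPA observed by \citet{GHIMS22}, it also gives PPA-completeness in the same range.

Our first reduction uses only two thresholds, both constant, whereas the second uses thresholds exponentially close to $1/2$.
It would be interesting to know whether PPA-hardness for every $\varepsilon<1/7$ persists with constant thresholds, and how far beyond $1/7$ the problem remains hard.

\end{document}
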